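\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wass}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[A short proof of rates in the multivariate WIP]{A short proof of rates in the multivariate weak invariance principle for nonuniformly hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

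\begin{document}

\begin{abstract}
We give a short, self-contained proof of Fleming-V\'azquez's theorem on Wasserstein rates in the weak invariance principle for $\R^d$-valued H\"older observables. The original proof depends on the multidimensional Koml\'os--Major--Tusn\'ady theory of G\"otze and Zaitsev. We replace that theory by a symmetry argument which needs only textbook probability and treats singular and nonsingular covariances alike. The resulting exponent is larger than the original one for all admissible parameters.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $T:M\to M$ preserves a probability measure $\mu$ and that $v:M\to\R^d$ has mean zero. Put
\[
S_n=\sum_{i=0}^{n-1}v\circ T^i,\qquad W_n(t)=n^{-1/2}S_{[nt]},\quad t\in[0,1].
\]
The \emph{weak invariance principle (WIP)} asserts that $W_n$ converges in law to a Brownian motion $W$. We are concerned with the speed of this convergence.

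For $d=1$, Antoniou \& Melbourne~\cite{AM} found rates in the Prokhorov metric, and Liu \& Wang~\cite{LW} found rates in Wasserstein metrics. Both use martingale approximation, and their exponents approach $\frac14$ for rapidly mixing systems. For $d>1$, Paviato~\cite{Pa} used martingales to reach exponents approaching $\frac16$. Fleming-V\'azquez~\cite{FV25} then obtained exponents approaching $\frac14$ in every dimension, assuming only a weak dependence condition called the Functional Correlation Bound. Fleming-V\'azquez \& Wang~\cite{FW} have since adapted his method to real-valued observables of sequential systems.

The proof in~\cite{FV25} uses Bernstein's big and small blocks to pass to iid random vectors. The Gaussian approximation itself is supplied by a theorem of G\"otze \& Zaitsev~\cite{GZ1,GZ2}, which rests on Zaitsev's three-part work~\cite{Za} on the multidimensional Koml\'os--Major--Tusn\'ady construction. The bound in that theorem involves the condition number of the covariance matrix, so nonsingular, zero and general covariances are treated in turn. The small blocks are controlled by extending the moment estimate of~\cite{FV22} to sums over arbitrary sets of times.

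In this paper, we prove the theorem of~\cite{FV25} directly from the Functional Correlation Bound and classical probability. We keep the block decomposition and the interpolation between $L^1$ and $L^{2\gamma}$ used there, and make three simplifications.

The main one is a short proof of the Gaussian approximation (Proposition~\ref{prop:gauss}). In the dyadic scheme of~\cite{KMT}, the difficult step is to show that if $U,U'$ are the sums of the two halves of an iid sample, then $U-U'$ is almost Gaussian \emph{conditionally on} $U+U'$. We pair off the two halves and swap each pair at random. This leaves $U+U'$ fixed and turns $U-U'$ into a sum with independent random signs, so no conditional distribution has to be estimated. The signed sum is coupled to a Gaussian vector by the martingale embedding method of Eldan, Mikulincer \& Zhai~\cite{EMZ}. Compared with the G\"otze--Zaitsev bound we lose a logarithm, but the condition number disappears, and so does the division into cases.

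Second, we make the blocks independent by repeated bisection, a device also used by Gou\"ezel~\cite{Go}. For $k$ blocks this costs a factor $\log k$ in place of $k$, which more than pays for the lost logarithm. Third, we interpolate only after the whole coupling has been built. Thus moment bounds are needed only for ordinary Birkhoff sums, and these follow in a few lines from the bisection lemma.

\begin{example}
A mixing map modelled by a Young tower with $O(n^{-(\gamma+1)})$ tails satisfies the Functional Correlation Bound with rate $n^{-\gamma}$ \cite[Theorem~2.3]{FV22}, so all the examples of~\cite{FV25} are covered. For Bunimovich flowers ($\gamma=2$), the rate in the Wasserstein-$1$ metric improves from $O(n^{-3/34})$ to $O(n^{-3/26}\log n)$. For the almost Anosov maps considered there ($\gamma=3$), it improves from $O(n^{-5/38})$ to $O(n^{-5/32}\log n)$.
\end{example}

\begin{notation}
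We use $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix; the choice of norm affects only constants. We set $a\otimes b=ab^T$ and $\|X\|_p=(\E|X|^p)^{1/p}$, and $=_d$ denotes equality in law. If $A$ is positive semidefinite, then $A^{-1/2}$ is the inverse of $A^{1/2}$ on the range of $A$, extended by zero on $\ker A$. Finally, $a\ll b$ means $a\le Cb$ for a constant $C$, and $a\asymp b$ means $a\ll b\ll a$.
\end{notation}

Section~\ref{sec:setup} contains the definitions and the theorem. Section~\ref{sec:prelim} proves the Gaussian approximation and the required consequences of the Functional Correlation Bound. These are combined in Section~\ref{sec:proof}.

\section{Setup and main result}\label{sec:setup}

\subsection{The Wasserstein metric}
Give the space $D([0,1],\R^d)$ of c\`adl\`ag paths the supremum norm $|\cdot|_\infty$. For $r\ge1$ and random paths $X,Y$ with Radon laws, define
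\[
\wass_r(X,Y)=\inf\big\||X'-Y'|_\infty\big\|_r,
\]
where $(X',Y')$ ranges over pairs with Radon joint law such that $X'=_dX$ and $Y'=_dY$. The paths of $W_n$ lie in a finite-dimensional space and those of $W$ are continuous, so every coupling of these two processes is Radon.

\subsection{The Functional Correlation Bound}
Fix a metric space $(M,\rho)$ and $\eta\in(0,1]$. We write $v\in\mathcal C^\eta(M,\R^d)$ if $v$ is bounded and $[v]_\eta=\sup_{x\ne y}|v(x)-v(y)|/\rho(x,y)^\eta$ is finite. For $G:M^s\to\R$, let $[G]_{\eta,i}$ be the supremum of this seminorm in the $i$th variable over all values of the other variables. The following condition comes from~\cite{FV22,FV25} and is modelled on one of Lepp\"anen~\cite{Le}.

\begin{defn}
Let $\mu$ be an ergodic $T$-invariant Borel probability measure. The \emph{Functional Correlation Bound with rate $n^{-\gamma}$} holds if there is $C>0$ such that
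\begin{multline}\label{eq:fcb}
\bigg|\int G(T^{n_1}x,\dots,T^{n_s}x)\,d\mu(x)\\
-\iint G(T^{n_1}x,\dots,T^{n_u}x,T^{n_{u+1}}y,\dots,T^{n_s}y)\,d\mu(x)\,d\mu(y)\bigg|\\
\le C(n_{u+1}-n_u)^{-\gamma}\Big(|G|_\infty+\sum_{i=1}^s[G]_{\eta,i}\Big)
\end{multline}
for all integers $1\le u<s$ and $0\le n_1\le\dots\le n_s$, and all $G:M^s\to\R$ for which the right-hand side is finite.
\end{defn}

\subsection{Rates in the WIP}
For $\gamma>1$ and $1\le r<2\gamma$, the exponent obtained in~\cite{FV25} is
\[
\kappa=\frac{(2\gamma-r)(2\gamma-1)(\gamma-1)}{2(8\gamma^3-r(2\gamma^2+3\gamma-1))},
\quad\text{that is,}\quad
\frac1\kappa=\frac{2\gamma}{2\gamma-1}\cdot\frac{4\gamma}{\gamma-1}+\frac{2r}{2\gamma-r}.
\]
Dropping the factor $\frac{2\gamma}{2\gamma-1}$, we define an exponent $\lambda>\kappa$ by
\begin{equation}\label{eq:lambda}
\frac1\lambda=\frac{4\gamma}{\gamma-1}+\frac{2r}{2\gamma-r}.
\end{equation}

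\begin{theorem}\label{thm:main}
Assume the Functional Correlation Bound with rate $n^{-\gamma}$, $\gamma>1$, and let $v\in\mathcal C^\eta(M,\R^d)$ have mean zero. Then $\Sigma=\lim_n n^{-1}\E[S_n\otimes S_n]$ exists. If $W$ is a Brownian motion with covariance $\Sigma$ and $1\le r<2\gamma$, then there is $C>0$ such that
\[
\wass_r(W_n,W)\le Cn^{-\lambda}\log(2n)\qquad\text{for all }n\ge1.
\]
In particular, $\wass_r(W_n,W)=O(n^{-\kappa})$.
\end{theorem}

The last assertion is the main theorem of~\cite{FV25}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic preliminaries}
In this subsection $p\ge2$, and implied constants depend only on $p$ and $d$. We often use the trivial bound
\begin{equation}\label{eq:max}
\Big\|\max_{i\le k}|\xi_i|\Big\|_p\le k^{1/p}\max_{i\le k}\|\xi_i\|_p .
\end{equation}
We also use three classical inequalities (see~\cite{Ka,Ro}). Khintchine's inequality says that $\|\sum_i\eps_ix_i\|_p\ll(\sum_i|x_i|^2)^{1/2}$ for independent uniform signs $\eps_i$ and fixed elements $x_i$ of a Euclidean space. Rosenthal's and Doob's inequalities give, for iid mean zero random vectors $\xi_i$,
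\begin{equation}\label{eq:ros}
\Big\|\max_{j\le k}\Big|\sum_{i\le j}\xi_i\Big|\Big\|_p\ll k^{1/2}\|\xi_1\|_2+k^{1/p}\|\xi_1\|_p .
\end{equation}
The Burkholder--Davis--Gundy and Minkowski inequalities give, for a standard Brownian motion $\beta$ in $\R^d$ and a predictable matrix-valued process $K$,
\begin{equation}\label{eq:bdg}
\Big\|\sup_{t\ge0}\Big|\int_0^tK_s\,d\beta_s\Big|\Big\|_p^2\ll\int_0^\infty\|K_t\|_p^2\,dt .
\end{equation}

Couplings are joined by the \emph{transfer theorem} \cite[Theorem~6.10]{Ka}. It states that for random elements $X,Y$ of Polish spaces there is a Borel map $f$ such that $(X',f(X',\omega))=_d(X,Y)$ whenever $X'=_dX$ and $\omega$ is uniform on $[0,1]$ and independent of $X'$.

We begin with two known facts about matrix square roots. The first is a form of the Powers--St\o rmer inequality, and the second is in \cite[Lemma~1]{EMZ}.

\begin{lemma}\label{lem:sqrt}
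Let $A,H$ be positive semidefinite $d\times d$ matrices. Then
\begin{itemize}
\item[(i)] $|A^{1/2}-H^{1/2}|^2\le\sqrt d\,|A-H|$;
\item[(ii)] $|A^{1/2}-H^{1/2}|\le|(A-H)H^{-1/2}|$ if $H$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Take orthonormal bases with $A^{1/2}e_i=\alpha_ie_i$ and $H^{1/2}f_j=\sigma_jf_j$. Every matrix $Q$ satisfies $|Q|^2=\sum_{i,j}\langle e_i,Qf_j\rangle^2$. For $Q=A^{1/2}-H^{1/2}$, $A-H$ and $(A-H)H^{-1/2}$, the entry $\langle e_i,Qf_j\rangle$ is $\langle e_i,f_j\rangle$ multiplied by
\[
\alpha_i-\sigma_j,\qquad \alpha_i^2-\sigma_j^2,\qquad(\alpha_i^2-\sigma_j^2)/\sigma_j,
\]
respectively. So (ii) holds entry by entry. For (i), use $(\alpha_i-\sigma_j)^2\le|\alpha_i^2-\sigma_j^2|$ and the Cauchy--Schwarz inequality, noting that $\sum_{i,j}\langle e_i,f_j\rangle^2=d$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $b_1,\dots,b_m\in L^p$ be iid random vectors in $\R^d$ and let $A=\sum_ib_i\otimes b_i$. Then $\|A^{1/2}-(\E A)^{1/2}\|_p\ll m^{1/p}\|b_1\|_p$.
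\end{lemma}

\begin{proof}
Form $\tilde A$ from an independent copy $(\tilde b_i)$ of $(b_i)$, and put $H=\frac12(A+\tilde A)$. All the vectors $b_i,\tilde b_i$ lie in the range of $H$. Applying Lemma~\ref{lem:sqrt}(ii) on this subspace to both $A$ and $\tilde A$, we get
\[
|A^{1/2}-\tilde A^{1/2}|\le|(A-\tilde A)H^{-1/2}|=\Big|\sum_iQ_i\Big|,
\qquad Q_i=(b_i\otimes b_i-\tilde b_i\otimes\tilde b_i)H^{-1/2}.
\]
Since $\sum_i(|H^{-1/2}b_i|^2+|H^{-1/2}\tilde b_i|^2)=2\operatorname{rank}H\le2d$, we have
\[
\sum_i|Q_i|^2\le4d\max_i\max\{|b_i|,|\tilde b_i|\}^2 .
\]
Swapping $b_i$ with $\tilde b_i$ preserves the joint law and $H$, and changes the sign of $Q_i$ alone. Hence $(Q_i)=_d(\eps_iQ_i)$ for uniform signs $\eps_i$ independent of each other and of $(Q_i)$. Let $R=A^{1/2}-\E[A^{1/2}]$. By Jensen's inequality, Khintchine's inequality conditionally on $(Q_i)$, and~\eqref{eq:max},
\[
\|R\|_p\le\|A^{1/2}-\tilde A^{1/2}\|_p\ll\Big\|\Big(\sum_i|Q_i|^2\Big)^{1/2}\Big\|_p\ll m^{1/p}\|b_1\|_p .
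\]
Finally, $\E A-(\E[A^{1/2}])^2=\E[R^2]$, so $|(\E A)^{1/2}-\E[A^{1/2}]|\ll\|R\|_2$ by Lemma~\ref{lem:sqrt}(i).
\end{proof}

For the rest of this subsection, $\xi\in L^p$ is a mean zero random vector in $\R^d$ with covariance $V$, possibly singular. The next lemma is the key step.

\begin{lemma}\label{lem:split}
Let $U,U'$ be independent, each distributed as a sum of $m$ independent copies of $\xi$. Then $(U,U')$ can be coupled with a vector $Z\sim\mathcal N(0,2mV)$ so that $Z$ is independent of $U+U'$ and
\[
\|U-U'-Z\|_p\ll m^{1/p}\|\xi\|_p .
\]
\end{lemma}

\begin{proof}
Take copies $\xi_i,\xi_i'$ of $\xi$ and standard real Brownian motions $B_i$, for $1\le i\le m$, and a standard Brownian motion $B'$ in $\R^d$, all independent. Let $\mathcal F_t$ be generated by all the $\xi_i,\xi_i'$ and by the Brownian motions up to time $t$. Let $\tau_i$ be the exit time of $B_i$ from $(-1,1)$. It has mean $1$ and an exponential tail, and $\eps_i=B_i(\tau_i)$ is a uniform sign.

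Put $\xi_i$ into the sum $U$ and $\xi_i'$ into $U'$ if $\eps_i=1$, and do the opposite if $\eps_i=-1$. Then $(U,U')$ has the required law, and $U+U'$ is $\mathcal F_0$-measurable. Writing $a_i=\xi_i-\xi_i'$, we see that $U-U'=\sum_i\eps_ia_i$ is the terminal value of the martingale
\[
N_t=\sum_ia_iB_i(t\wedge\tau_i),\qquad\text{where}\quad d\langle N\rangle_t=A_t\,dt,\quad A_t=\sum_i\one_{\{t\le\tau_i\}}\,a_i\otimes a_i .
\]
Let $P_t$ be the orthogonal projection onto $\ker A_t$, and define $\beta$ by $\beta_0=0$ and $d\beta_t=A_t^{-1/2}dN_t+P_t\,dB'_t$. Its quadratic variation at time $t$ is $t$ times the identity. By L\'evy's characterisation, $\beta$ is a standard $(\mathcal F_t)$-Brownian motion, so it is independent of $\mathcal F_0$. Also $dN_t=A_t^{1/2}d\beta_t$, because $\int P_t\,dN_t$ has zero quadratic variation. Set
\[
Z=\int_0^\infty(\E A_t)^{1/2}\,d\beta_t .
\]
The integrand is deterministic, so $Z$ is centred Gaussian and independent of $U+U'$. Its covariance is $\int_0^\infty2mV\,\PP(\tau_1\ge t)\,dt=2mV$. By~\eqref{eq:bdg} and Lemma~\ref{lem:conc} with $b_i=\one_{\{t\le\tau_i\}}a_i$,
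\[
\|U-U'-Z\|_p^2\ll\int_0^\infty\|A_t^{1/2}-(\E A_t)^{1/2}\|_p^2\,dt
\ll m^{2/p}\|\xi\|_p^2\int_0^\infty\PP(\tau_1\ge t)^{2/p}\,dt,
\]
and the last integral is finite.
\end{proof}

We now apply this lemma on every dyadic interval. This is the scheme of~\cite{KMT}, written in terms of Haar functions as in~\cite{Ko}.

\begin{prop}\label{prop:gauss}
Let $k\ge2$ be a power of two. Independent copies $\xi_1,\xi_2,\dots$ of $\xi$ can be coupled with a standard Brownian motion $B$ in $\R^d$ so that
\[
\Big\|\max_{j\le k}\Big|\sum_{i\le j}\xi_i-V^{1/2}B(j)\Big|\Big\|_p\ll k^{1/p}(\log k)\,\|\xi\|_p .
\]
\end{prop}

\begin{proof}
Let $I$ and $J$ range over the dyadic intervals $\{a2^\ell+1,\dots,(a+1)2^\ell\}$ with $a\ge0$ and $\ell\ge1$. Write $I^-,I^+$ for the left and right halves of $I$, and $U_I,U_{I^\pm}$ for the sums of the $\xi_i$ over these sets. Put $D_I=U_{I^-}-U_{I^+}$.

Take iid uniform variables $\omega_I$, independent of $(\xi_i)$. By Lemma~\ref{lem:split} and the transfer theorem, there are vectors $Z_I=f_I(U_{I^-},U_{I^+},\omega_I)$ with law $\mathcal N(0,|I|V)$ such that $Z_I$ is independent of $U_I$ and
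\begin{equation}\label{eq:haarerror}
\|D_I-Z_I\|_p\ll|I|^{1/p}\|\xi\|_p .
\end{equation}
We show by induction on $|I|$ that $U_I$ and the $Z_J$ with $J\subset I$ are mutually independent. The variables attached to the two halves of $I$ are built from independent data. So, using the inductive hypothesis if $|I|>2$, the variables $U_{I^-}$, $U_{I^+}$, $\omega_I$ and $Z_J$, $J\subsetneq I$, are mutually independent. The pair $(U_I,Z_I)$ is a function of the first three and has independent components, which completes the induction. Any finitely many dyadic intervals lie in a single one, so all the $Z_I$ are independent.

Let $h_I=\one_{I^-}-\one_{I^+}$. These functions form an orthogonal basis of $\ell^2(\N)$, since a sequence orthogonal to all of them is constant and hence zero. Expand
\[
\one_{\{1,\dots,j\}}=\sum_Ic_I(j)h_I,\qquad c_I(j)=|I|^{-1}\sum_{i\le j}h_I(i).
\]
Note that $c_I(j)=0$ unless $j\in I$, and that $0\le c_I(j)\le\min\{1,j/|I|\}$. The map $x\mapsto\sum_ix_i\xi_i$ is bounded from $\ell^2(\N)$ to $L^2$, so $\sum_{i\le j}\xi_i=\sum_Ic_I(j)D_I$ in $L^2$. By Parseval's identity, the centred Gaussian process $j\mapsto\sum_Ic_I(j)Z_I$ has covariance $\min\{j,j'\}V$. By the transfer theorem we may therefore write it as $V^{1/2}B(j)$, and then
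\[
\sum_{i\le j}\xi_i-V^{1/2}B(j)=\sum_{\ell\ge1}\ \sum_{|I|=2^\ell}c_I(j)(D_I-Z_I).
\]
For each $j$ the inner sum has at most one nonzero term. As $j$ runs over $\{1,\dots,k\}$, there are $k2^{-\ell}$ intervals to consider if $2^\ell\le k$. If $2^\ell>k$ there is only one, and its coefficient is at most $k2^{-\ell}$. By~\eqref{eq:max} and~\eqref{eq:haarerror}, the norm in the statement is at most a constant times
\[
\Big(\sum_{2\le2^\ell\le k}(k2^{-\ell})^{1/p}\,2^{\ell/p}+\sum_{2^\ell>k}k2^{-\ell}\,2^{\ell/p}\Big)\|\xi\|_p\ll k^{1/p}(\log k)\,\|\xi\|_p .\qedhere
\]
\end{proof}

\subsection{Consequences of the Functional Correlation Bound}
From now on $T$ and $v$ are as in Theorem~\ref{thm:main}, and $p=2\gamma$. Implied constants may depend on $T,\mu,v,\eta,\gamma,r$ and $d$.

Let $V_m=\E[S_m\otimes S_m]$. For $j\ge0$, put $\Gamma_j=\int v\otimes(v\circ T^j)\,d\mu$ and $\Gamma_{-j}=\Gamma_j^T$. Applying~\eqref{eq:fcb} to the entries of $v(x)\otimes v(y)$ gives $|\Gamma_j|\ll j^{-\gamma}$ for $j\ge1$. Set $\Sigma=\sum_{j\in\Z}\Gamma_j$. Since $V_m=\sum_{|j|<m}(m-|j|)\Gamma_j$, we have
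\begin{equation}\label{eq:var}
|V_m-m\Sigma|\ll\sum_{j\ge1}\min\{j,m\}\,j^{-\gamma}\ll q+mq^{1-\gamma}\qquad\text{for all }m,q\ge1,
\end{equation}
on splitting the sum at $j=q$. In particular, $V_m/m\to\Sigma$ and $\|S_m\|_2\ll m^{1/2}$.

The only other use of~\eqref{eq:fcb} is in the following lemma.

\begin{lemma}\label{lem:decouple}
Let $m,q\ge1$, let $k$ be a power of two, and put $X_i=S_m\circ T^{(i-1)(m+q)}$. Then $X_1,\dots,X_k$ can be coupled with independent copies $\widehat X_1,\dots,\widehat X_k$ of $S_m$ so that
\[
\E\sum_{i\le k}|X_i-\widehat X_i|\ll kmq^{-\gamma}\log k .
\]
\end{lemma}

\begin{proof}
Give each space $(\R^d)^k$ the norm $\sum_i|x_i|$. For compactly supported laws $\nu,\nu'$ on it, let $w(\nu,\nu')$ be the least expected distance in a coupling of $\nu$ and $\nu'$. By the Kantorovich--Rubinstein theorem~\cite{Vi}, this minimum is attained and equals the supremum of $\int F\,d\nu-\int F\,d\nu'$ over $1$-Lipschitz functions $F$ with $F(0)=0$.

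Let $\nu_k$ be the law of $(X_1,\dots,X_k)$. For such a function $F$ on $(\R^d)^{2k}$, we can write $F(X_1,\dots,X_{2k})$ as a function $G$ of $2km$ points of the orbit, with $|G|_\infty\le2km|v|_\infty$ and $[G]_{\eta,i}\le[v]_\eta$ for each $i$. Applying~\eqref{eq:fcb} at the middle gap and using invariance of $\mu$, we get $w(\nu_{2k},\nu_k\times\nu_k)\le Ckmq^{-\gamma}$.

Put $w_k=w(\nu_k,\nu_1^k)$. Coupling the two halves independently shows that $w(\nu_k\times\nu_k,\nu_1^{2k})\le2w_k$. Hence
\[
w_{2k}\le2w_k+Ckmq^{-\gamma}.
\]
Since $w_1=0$, induction gives $w_k\le Ckmq^{-\gamma}\log_2k$.
\end{proof}

The next bound is known~\cite{FV22,FV25}. We include a proof, which is a version of the induction in~\cite[Section~5]{FV22} applied directly to the maximum.

\begin{prop}\label{prop:moment}
Let $\Phi(n)=\big\|\max_{j\le n}|S_j|\big\|_p$. Then $\Phi(n)\ll n^{1/2}$.
\end{prop}

\begin{proof}
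Let $k$ be a power of two, and let $C_k$ denote constants that may depend on $k$ but not on $m$. Apply Lemma~\ref{lem:decouple} with $q=m$. The error $\Delta=\sum_{i\le k}|X_i-\widehat X_i|$ is bounded by $2km|v|_\infty$, so
\[
\E[\Delta^p]\le C_km^{p-1}m^{1-\gamma}=C_km^{p/2}.
\]
Divide $\{0,\dots,2km-1\}$ into $2k$ blocks of length $m$. The sums over the odd blocks have the law of $(X_1,\dots,X_k)$, and so do the sums over the even blocks. Each $S_j$ with $j\le2km$ consists of a partial sum of each of these two sequences and a sum over an initial segment of one block. By~\eqref{eq:max}, \eqref{eq:ros} and $\|S_m\|_2\ll m^{1/2}$,
\begin{align*}
\Phi(2km)&\le2\Big\|\max_{j\le k}\Big|\sum_{i\le j}\widehat X_i\Big|\Big\|_p+2\|\Delta\|_p+(2k)^{1/p}\Phi(m)\\
&\le Ck^{1/p}\Phi(m)+C_km^{1/2},
\end{align*}
with $C$ independent of $k$ and $m$. As $p>2$, we can fix $k$ with $Ck^{1/p}\le\frac12(2k)^{1/2}$. Then $\phi(n)=n^{-1/2}\Phi(n)$ satisfies $\phi(2km)\le\frac12\phi(m)+C_k$, so $\phi$ is bounded along the powers of $2k$. Since $\Phi$ is nondecreasing, $\phi$ is bounded.
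\end{proof}

\section{Proof of the main result}\label{sec:proof}

The existence of $\Sigma$ was shown in~\eqref{eq:var}. By Proposition~\ref{prop:moment} and~\eqref{eq:bdg}, every coupling of $W_n$ and $W$ satisfies
\begin{equation}\label{eq:apriori}
\big\||W_n-W|_\infty\big\|_p\ll1 .
\end{equation}
So we may assume that $n$ is large.

Put $\delta=n^{-\lambda}$. We use $k$ big blocks of length $m$, each followed by a small block of length $q$. Here $k$ is the least power of two with $k\ge\delta^{-2\gamma/(\gamma-1)}$, and
\[
L=\lceil n/k\rceil,\qquad q=\lceil\delta^2L\rceil,\qquad m=L-q .
\]
Since $\lambda<\frac{\gamma-1}{4\gamma}$, we have $k\le2n^{1/2}$ and $\delta^2L\ge\frac12$. Thus $L\asymp n/k$ and $q\asymp\delta^2L\asymp n\delta^{(4\gamma-2)/(\gamma-1)}$, and $m\ge q$ for large $n$. Let $\theta=\frac{2\gamma-r}{r(2\gamma-1)}\in(0,1]$, so that $\frac1r=\theta+\frac{1-\theta}p$. Then
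\begin{equation}\label{eq:sizes}
\begin{gathered}
k^{1/p}L^{1/2}\asymp\delta n^{1/2},\qquad kq\asymp\delta^2n,\\
n^{1/2}q^{-\gamma}\asymp\big(n\delta^{4\gamma/(\gamma-1)}\big)^{1/2-\gamma}=\delta^{1/\theta},
\qquad q^{1-\gamma}\ll n^{-\frac{\gamma-1}{2\gamma}}\le\delta^2 .
\end{gathered}
\end{equation}
The equality in the third estimate is~\eqref{eq:lambda}. The fourth estimate follows from the third, which gives $q^{-\gamma}\ll n^{-1/2}$.

We now build the coupling. For $1\le i\le k$, let
\[
X_i=S_m\circ T^{(i-1)L},\qquad Y_i=S_q\circ T^{m+(i-1)L},
\]
so that $S_{jL}=\sum_{i\le j}(X_i+Y_i)$. Apply Lemma~\ref{lem:decouple} to $(X_i)$, and to $(Y_i)$ with $m$ and $q$ interchanged. By the transfer theorem, an extension of $(M,\mu)$ carries independent copies $\widehat X_i$ of $S_m$, and independent copies $\widehat Y_i$ of $S_q$, such that
\begin{equation}\label{eq:Delta}
\Delta=n^{-1/2}\sum_{i\le k}\big(|X_i-\widehat X_i|+|Y_i-\widehat Y_i|\big)
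\quad\text{satisfies}\quad
\|\Delta\|_1\ll n^{1/2}q^{-\gamma}\log n .
\end{equation}
No independence between the two sequences is needed. On a further extension, let $B$ be the Brownian motion given by Proposition~\ref{prop:gauss} for $(\widehat X_i)$, and set
\[
W(t)=n^{-1/2}(L\Sigma)^{1/2}B(nt/L),\qquad t\in[0,1].
\]
This is a Brownian motion with covariance $\Sigma$.

For $t\in[0,1]$, write $s=nt/L\in[0,k]$ and $j=[s]$. Up to an error of at most $n^{1/2}\Delta$, the difference $n^{1/2}(W_n(t)-W(t))$ is the sum of the five terms below. Beside each term is a bound, up to a constant, for the $L^p$ norm of its supremum over $t$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l@{\qquad}l@{\qquad}l}
S_{[sL]}-S_{jL} & k^{1/p}L^{1/2} & \text{by \eqref{eq:max}, Prop.~\ref{prop:moment};}\\
\sum_{i\le j}\widehat Y_i & (kq)^{1/2} & \text{by \eqref{eq:ros}, Prop.~\ref{prop:moment};}\\
\sum_{i\le j}\widehat X_i-V_m^{1/2}B(j) & k^{1/p}L^{1/2}\log k & \text{by Props.~\ref{prop:gauss}, \ref{prop:moment};}\\
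\big(V_m^{1/2}-(L\Sigma)^{1/2}\big)B(j) & (kq+nq^{1-\gamma})^{1/2} & \text{by \eqref{eq:bdg}, Lemma~\ref{lem:sqrt}(i);}\\
(L\Sigma)^{1/2}\big(B(j)-B(s)\big) & k^{1/p}L^{1/2} & \text{by \eqref{eq:max}, \eqref{eq:bdg}.}
\end{array}
\]
In the fourth line we used $|V_m-L\Sigma|\le|V_m-m\Sigma|+q|\Sigma|\ll q+Lq^{1-\gamma}$, which follows from~\eqref{eq:var}. By~\eqref{eq:sizes}, all five bounds are $\ll\delta n^{1/2}\log n$. Hence
\[
|W_n-W|_\infty\le R+\Delta\qquad\text{for some $R\ge0$ with}\quad\|R\|_p\ll\delta\log n .
\]
This inequality remains true when $\Delta$ is replaced by $\Delta'=\min\{\Delta,|W_n-W|_\infty\}$. We have $\|\Delta'\|_1\ll\delta^{1/\theta}\log n$ by~\eqref{eq:sizes} and~\eqref{eq:Delta}, and $\|\Delta'\|_p\ll1$ by~\eqref{eq:apriori}. H\"older's inequality now gives
\[
\wass_r(W_n,W)\le\|R\|_p+\|\Delta'\|_1^\theta\,\|\Delta'\|_p^{1-\theta}\ll\delta\log n=n^{-\lambda}\log n .
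\]
Since $\lambda>\kappa$, this is $O(n^{-\kappa})$, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
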